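\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\E}{\mathbf E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\dif}{\mathrm d}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\YMH}{\mathrm{YMH}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Mass gap for lattice Yang--Mills--Higgs]{A short proof of the mass gap for lattice Yang--Mills--Higgs at strong coupling}
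\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Zhu and Zhu proved that the $SO(N)$ lattice Yang--Mills--Higgs model at strong coupling has a mass gap and satisfies a Poincar\'e inequality uniformly in the volume. Their Higgs field takes values in $\R^N$, in the sphere or in the group. We obtain both statements, for all three targets and under weaker conditions, from a single covariance inequality with a short proof. The Higgs field is removed exactly, by a Gaussian integral or by a gauge transformation. What remains is a sum of traces of holonomies, to which we apply Bochner's formula with exponential weights. The proof needs no dynamics, commutator estimates or decomposition into boxes. Exponential ergodicity of the Langevin dynamics is deduced at the end.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G=SO(N)$ with $N>2$, and let $d\ge2$. The Yang--Mills--Higgs (YMH) model couples a $G$-connection on $\R^d$ to a matter field. On a periodic lattice $\Lambda$, the connection is replaced by matrices $Q_e\in G$ on the edges and the matter field by variables $\Phi_x\in M$ on the vertices, where
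\[
M\in\{\R^N,\Sph,G\}.
\]
The model is the probability measure $\mu_\Lambda$ with density proportional to $\exp(\cS_\YMH)$, for the action
\begin{equation}\label{e:action}
\cS_\YMH(Q,\Phi)=N\beta\sum_{p}\Tr Q_p-N\kappa\sum_{e=(x,y)}|Q_e\Phi_y-\Phi_x|^2-Nm\sum_x|\Phi_x|^2 .
\end{equation}
The notation is explained in Section~\ref{sec:model}. When $M=\R^N$ we assume $\kappa,m>0$. For the two compact targets the last sum is constant and $\kappa$ may have either sign.

Shen, Zhu and Zhu \cite{SZZ24} proved a mass gap, a Poincar\'e inequality and exponential ergodicity for this model, under conditions that are uniform in $N$. They assume
\[
K_\YM:=\tfrac14(N-2)-8(d-1)N|\beta|>0,
\]
and in addition
\begin{align}
N\Big(\frac\kappa m+\frac{2\kappa^2}{m^2}\Big)&<K_\YM &&(M=\R^N),\label{e:old1}\\
\theta:=2N|\kappa|\Big(\frac1{K_\YM}+\frac{4d}\rho\Big)&<1 &&(M\in\{\Sph,G\}),\label{e:old2}
\end{align}
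where $\rho=N-2$ for the sphere and $\rho=\frac14(N-2)$ for the group. For gauge invariant observables, their mass gap theorem relaxes \eqref{e:old2} to $2N|\kappa|<K_\YM$.

The hard case is $M=\R^N$, where the Hessian of the action is unbounded. The proof in \cite{SZZ24} conditions on $Q$ and derives a mass gap for the conditional measure from its dynamics. It then obtains the Poincar\'e inequality by two nested martingale decompositions, and the mass gap by iterating commutator bounds for a nonlocal generator. The sphere requires further commutator computations in spherical coordinates. The purpose of this paper is to give a proof without these steps.

\subsection{Main results}

Define
\begin{equation}\label{e:K}
K:=\begin{cases}K_\YM-2\kappa^2/m^2&(M=\R^N),\\ K_\YM-2N|\kappa|&(M\in\{\Sph,G\}).\end{cases}
\end{equation}
Each of the sets of conditions just recalled implies $K>0$. Below, $\Lambda_F$ is the set of vertices touched by an observable $F$, and $\|\cdot\|_\mu$ is the norm of $L^2(\mu)$.

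\begin{theorem}[Mass gap and Poincar\'e inequality]\label{th:main}
Let $M\in\{\R^N,\Sph,G\}$ and assume $K>0$. There are $c,C>0$, depending only on $N,d,\beta,\kappa,m$, with the following property. If $\mu$ is one of the measures $\mu_\Lambda$ or any infinite volume limit of them, then for all observables $F,H$,
\begin{equation}\label{e:main}
|\cov_\mu(F,H)|\le C\,e^{-c\,d(\Lambda_F,\Lambda_H)}\,\|\nabla F\|_\mu\|\nabla H\|_\mu .
\end{equation}
In particular $\var_\mu(F)\le C\|\nabla F\|_\mu^2$. For compact $M$ one also has the log-Sobolev inequality $\ent_\mu(F^2)\le 2C\|\nabla F\|_\mu^2$.
\end{theorem}

This contains the mass gap theorem \cite[Theorem~1.4]{SZZ24}, including its gauge invariant part. It also contains the quantitative versions in \cite[Section~5]{SZZ24}, since $\|\nabla F\|_\mu\le\sum_i\|\nabla_iF\|_\mu$, the sum being over edges and vertices. The next statement completes the proof of \cite[Theorems~1.2 and~1.3]{SZZ24}.

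\begin{corollary}[Ergodicity]\label{cor:erg}
Assume $K>0$ and let $\mu$ be an infinite volume limit. Let $P_t$ be the semigroup of the Langevin dynamics on $\Z^d$.
\begin{enumerate}
\item The measure $\mu$ is invariant, and $\|P_tF-\mu(F)\|_\mu\le e^{-t/C}\|F\|_\mu$ for all $F\in L^2(\mu)$.
\item If $M$ is compact and \eqref{e:old2} holds, then $\mu$ is the only invariant probability measure, and there are $c',C'>0$ such that for all observables $F$,
\[
\|P_tF-\mu(F)\|_\infty\le C'e^{-c't}\sum_i\|\nabla_iF\|_\infty .
\]
\end{enumerate}
\end{corollary}

Theorem~\ref{th:main} gives more than \cite{SZZ24} in three respects. The constant $C$ does not depend on the size of the supports. For compact $M$, the relaxed condition suffices for all observables, gauge invariant or not. For $M=\R^N$ and $|\beta|<1/(32(d-1))$, the ratio $\kappa/m$ may be of order $\sqrt N$, whereas \eqref{e:old1} forces $\kappa/m<1/4$.

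The proof rests on one estimate, Lemma~\ref{lem:key}, for pure gauge actions that are sums over paths. Both kinds of target reduce to it:
\[
\left.
\begin{aligned}
M=\R^N:&\quad\text{integrate out $\Phi$ and expand $\log\det$ in loops}\\
M\in\{\Sph,G\}:&\quad\text{rotate every $\Phi_x$ to a fixed point}
\end{aligned}
\right\}\ \Longrightarrow\ \text{a sum over paths.}
\]
For $M=\R^N$, a Gaussian covariance identity then restores the dependence of the observables on $\Phi$. For compact $M$ the chain rule does so.

\subsection{Related results, literature, and discussions}

\subsubsection{Lattice gauge theory}
Exponential decay at strong coupling was first proved by cluster expansion \cite{OS78,Sei82}. The curvature method, with its uniformity in $N$, was introduced for pure Yang--Mills in \cite{SZZ23}, where the constant $K_\YM$ appears. Other coupling regimes are treated in the recent papers \cite{CY25,PS26,She26}.

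We take two ideas from \cite{SZZ24}. One is to condition on $Q$ when $M=\R^N$. The other is the unitary gauge, which is classical \cite{OS78,Sei82} and is used in \cite[Section~5.3]{SZZ24} for $M=G$ and gauge invariant observables. Here the gauge transformation is kept as an independent Haar variable, which removes both restrictions. No lemma of \cite{SZZ24} is used. We do not revisit its results on well-posedness for general initial data or on the large $N$ limit.

\subsubsection{Covariance estimates}
Lemma~\ref{lem:key} adapts the weighted covariance estimate of Helffer \cite{Hel99} and Ledoux \cite{Led01}, which comes from the Helffer--Sj\"ostrand representation \cite{HS94}. See \cite{Men14} for an account, and \cite{AA} for related estimates on manifolds. Conjugation by an exponential weight goes back to Combes and Thomas \cite{CT73}. Differentiating a conditional expectation and bounding the resulting covariance is the usual step in two-scale arguments \cite{GOVW09,PS26}.

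\subsubsection{Loop expansions}
The expansion of the Higgs determinant in Wilson loops is also classical; see \cite{BFS79,Sei82,CC22}. So is the observation that matter loops are suppressed by a factor $1/N$ relative to plaquettes. Our contribution is to combine these tools. The loop expansion puts the Yang--Mills marginal in a form where its Hessian is bounded by counting paths, and the weighted estimate then yields the Poincar\'e inequality and the mass gap together.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:not} fixes notation and states the standard facts that we use. Section~\ref{sec:gap} contains the whole proof of Theorem~\ref{th:main}. The dynamics appears only in Section~\ref{sec:erg}, where Corollary~\ref{cor:erg} is proved.

\section{Notation and definitions}\label{sec:not}

\subsection{Lattice Yang--Mills--Higgs model}\label{sec:model}

Let $\Lambda=(\Z/L\Z)^d$ with $L\ge3$, let $d(\cdot,\cdot)$ be its graph distance, and let $E$ be its set of positively oriented edges. For $e=(x,y)\in E$ put $Q_{(y,x)}=Q_e^{-1}$. A path $\ell=e_1\cdots e_n$ may use edges in either direction. Its length is $|\ell|=n$ and its holonomy is $Q_\ell=Q_{e_1}\cdots Q_{e_n}$. We write $n_e(\ell)$ for the number of times $\ell$ crosses $e$, in either direction.

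In \eqref{e:action} the first sum has one closed path $p$ of length four for each unit square, so each edge occurs in $2(d-1)$ terms. The second sum is over $E$. The norm $|\cdot|$ is Euclidean on vectors and Hilbert--Schmidt on matrices. The reference measure for $\mu_\Lambda$ is the product of Haar measures in $Q$ with Lebesgue, uniform or Haar measures in $\Phi$. An \emph{infinite volume limit} is a weak limit, in the product topology, of the periodic extensions of $\mu_\Lambda$ along a sequence $L\to\infty$.

An \emph{observable} is a smooth function $F$ of finitely many variables with $F,|\nabla F|\in L^2(\mu)$. The set $\Lambda_F$ consists of the vertices $x$ such that $F$ depends on $\Phi_x$ or on some $Q_e$ with $x\in e$.

\subsection{Some geometric and Gaussian background}

The Hilbert--Schmidt product makes $G$ a Riemannian manifold with geodesics $s\mapsto e^{sX}Q$, where $X\in\mfg=\mathfrak{so}(N)$. Its Ricci curvature is $\frac14(N-2)$ times the metric \cite[Appendix~F]{AGZ10}. The Ricci curvature of $\Sph$ is $N-2$ times the metric. On a product, $\nabla_i$ denotes the gradient in the factor $i$.

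Let $S$ be a smooth function on a finite product of compact Riemannian manifolds, and let $\cL=\Delta+\langle\nabla S,\nabla\,\cdot\,\rangle$. Bochner's formula \cite[Chapter~9]{Pet16} reads
\[
\nabla\cL u=(\operatorname{tr}\nabla^2+\nabla_{\nabla S})\nabla u-(\Ric-\Hess S)\nabla u .
\]
Let $W$ multiply the $i$th component of a tangent vector by a constant $w_i\ge0$. Then $W$ commutes with covariant derivatives. Applying the formula to $|W\nabla u|^2$ and dropping the term $|\nabla(W\nabla u)|^2$, we get
\begin{equation}\label{e:bochner}
\tfrac12\cL|W\nabla u|^2\ge\langle W\nabla\cL u,W\nabla u\rangle+(\Ric-\Hess S)(\nabla u,W^2\nabla u).
\end{equation}
For the log-Sobolev inequality only, we use the Bakry--\'Emery criterion \cite[Section~5.7]{BGL14}: if $\Ric-\Hess S\ge k>0$, then $\nu\propto e^S$ satisfies $\ent_\nu(f^2)\le\frac2k\|\nabla f\|_\nu^2$.

Finally, let $\Phi,\Phi'$ be independent centered Gaussian vectors with covariance matrix $\Sigma$. For smooth $f,h$ with polynomially bounded gradients,
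\begin{equation}\label{e:gauss}
\cov\big(f(\Phi),h(\Phi)\big)=\int_0^1\E\big\langle\Sigma\nabla f(\Phi),\nabla h(s\Phi+\sqrt{1-s^2}\,\Phi')\big\rangle\,\dif s .
\end{equation}
See \cite{BGH01} for $\Sigma=I$; the general case follows by a linear change of variables.

\section{Functional inequalities and mass gap}\label{sec:gap}

Until Section~\ref{sec:limit}, the lattice is finite and $F,H$ are nonconstant and bounded together with all their derivatives. For $\lambda>1$, to be chosen close to $1$, define the weights
\[
w_x=\lambda^{d(x,\Lambda_F)},\qquad w_e=\min(w_x,w_y)\quad\text{for }e=(x,y).
\]
They satisfy
\begin{equation}\label{e:slow}
\lambda^{-1}\le w_i/w_j\le\lambda
\end{equation}
whenever $i,j$ are neighboring vertices, two edges with a common vertex, or an edge and one of its endpoints. The weights $1/w_i$ satisfy \eqref{e:slow} as well. If $W$ is multiplication by $(w_i)$, then
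\begin{equation}\label{e:supp}
W\nabla F=\nabla F,\qquad |W^{-1}\nabla H|\le\lambda^{-d(\Lambda_F,\Lambda_H)}|\nabla H| .
\end{equation}

\subsection{A weighted covariance estimate}

Consider an action of the form
\[
S(Q)=\sum_\ell c_\ell\Tr(B_\ell Q_\ell),
\]
where $\ell$ runs over paths, $c_\ell\in\R$, and the matrices $B_\ell$ have operator norm at most $1$. Set
\begin{equation}\label{e:Klambda}
K_\lambda:=\frac{N-2}4-\max_{e\in E}\sum_\ell|c_\ell|\,n_e(\ell)\,|\ell|\,\lambda^{|\ell|}.
\end{equation}
When $K_\lambda$ is finite, the series for $S$ converges with all its derivatives. For the plaquette term of \eqref{e:action}, the sum in \eqref{e:Klambda} equals $8(d-1)N|\beta|\lambda^4$.

\begin{lemma}\label{lem:key}
Let $\nu\propto e^S$ on $G^E$ or on $G^E\times G^\Lambda$, and let the positive weights $W$ satisfy \eqref{e:slow}. If $K_\lambda>0$, then for all smooth $f,h$,
\[
|\cov_\nu(f,h)|\le K_\lambda^{-1}\|W\nabla f\|_\nu\|W^{-1}\nabla h\|_\nu .
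\]
\end{lemma}

\begin{proof}
Let $v=(X_eQ_e)_e$ and $v'=(Y_eQ_e)_e$ be tangent vectors, and let $\ell=e_1\cdots e_n$. The Hessian of $\Tr(B_\ell Q_\ell)$ at $(v,v')$ is the mixed derivative at $r=s=0$ along $(e^{rX_e+sY_e}Q_e)_e$. It has one term for each pair of positions $j,k$ in $\ell$. This term is the trace of a product of $X_{e_j}$, $Y_{e_k}$ and matrices of operator norm at most $1$, or the average of two such traces if $j=k$. By Cauchy--Schwarz,
\begin{equation}\label{e:hess}
|\Hess\Tr(B_\ell Q_\ell)(v,v')|\le\sum_{j,k}|v_{e_j}|\,|v'_{e_k}| .
\end{equation}
Along $\ell$ the weights vary by a factor at most $\lambda^{|\ell|}$. At the pair $(W^{-1}v,Wv)$, the right-hand side of \eqref{e:hess} is therefore at most $\lambda^{|\ell|}|\ell|\sum_en_e(\ell)|v_e|^2$. Summing over $\ell$ gives
\begin{equation}\label{e:curv}
(\Ric-\Hess S)(W^{-1}v,Wv)\ge K_\lambda|v|^2 .
\end{equation}

Since the manifold is compact and connected, $-\cL u=f-\nu(f)$ has a smooth solution. Put $v=W\nabla u$ and integrate \eqref{e:bochner} against $\nu$. The left-hand side integrates to zero, so by \eqref{e:curv}
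\[
K_\lambda\|v\|_\nu^2\le\E_\nu\langle W\nabla f,v\rangle\le\|W\nabla f\|_\nu\|v\|_\nu .
\]
The lemma follows, because $\cov_\nu(f,h)=\E_\nu\langle\nabla u,\nabla h\rangle=\E_\nu\langle v,W^{-1}\nabla h\rangle$.
\end{proof}

\subsection{Mass gap for $M=\R^N$}\label{sec:RN}

The Higgs terms in \eqref{e:action} equal $-N\langle\Phi,A\Phi\rangle$, where
\[
A=(m+2d\kappa)I-\kappa T,\qquad (T\Phi)_x=\sum_{y:\,d(x,y)=1}Q_{(x,y)}\Phi_y .
\]
The operator $WTW^{-1}$ is a sum of $2d$ shifts, each of norm at most $\lambda$. Take $\lambda$ so close to $1$ that $m_\lambda:=m-2d\kappa(\lambda-1)>0$. The Neumann series then gives
\begin{equation}\label{e:res}
\|WA^{-1}W^{-1}\|_{\rm op}\le1/m_\lambda .
\end{equation}
Conditionally on $Q$, the field $\Phi$ is centered Gaussian with covariance $(2NA)^{-1}$. We write $\E_Q$, $\cov_Q$ and $\|\cdot\|_Q$ for the conditional mean, covariance and $L^2$ norm. Since $A\ge m$,
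\begin{equation}\label{e:mom}
\E_Q|\Phi_x|^2\le\frac1{2m}.
\end{equation}
Let $\nu$ be the law of $Q$, and let $\bar F=\E_QF$ and $\bar H=\E_QH$. Then
\begin{equation}\label{e:total}
\cov_{\mu_\Lambda}(F,H)=\E_\nu\cov_Q(F,H)+\cov_\nu(\bar F,\bar H).
\end{equation}

\medskip
{\bf Step 1. The marginal $\nu$ is given by a sum over loops.}
Its density is proportional to $\exp(N\beta\sum_p\Tr Q_p)(\det A)^{-1/2}$. With $\tau=\kappa/(m+2d\kappa)<1/(2d)$,
\[
-\frac12\log\det A=\text{const}+\sum_{n\ge1}\frac{\tau^n}{2n}\Tr T^n=\text{const}+\sum_{\ell\text{ closed}}\frac{\tau^{|\ell|}}{2|\ell|}\Tr Q_\ell .
\]
Here a closed path has a starting point and a direction, and its length is at least $2$. To specify a closed path of length $n$ with a marked crossing of $e$, choose the position and direction of that crossing, and then the next $n-2$ steps in cyclic order. The remaining step is forced. Hence
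\[
\sum_{\ell\text{ closed},\ |\ell|=n}n_e(\ell)\le2n(2d)^{n-2}.
\]
Using $n\le2(n-1)$, the Higgs loops add to the sum in \eqref{e:Klambda} at most
\[
\sum_{n\ge2}n(\tau\lambda)^n(2d)^{n-2}\le\frac{2(\tau\lambda)^2}{(1-2d\tau\lambda)^2}=\frac{2\kappa^2\lambda^2}{m_\lambda^2}.
\]
Therefore
\[
K_\lambda\ge\frac{N-2}4-8(d-1)N|\beta|\lambda^4-\frac{2\kappa^2\lambda^2}{m_\lambda^2}.
\]
The right-hand side tends to $K>0$ as $\lambda\downarrow1$. We fix $\lambda>1$, independent of $\Lambda$, for which it is positive. Lemma~\ref{lem:key} now applies to $\nu$.

\medskip
{\bf Step 2. Conditional covariances.}
Let $\nabla_\Phi F=(\nabla_xF)_{x\in\Lambda}$ and $\psi_x=\|(A^{-1}\nabla_\Phi F)_x\|_Q$. By \eqref{e:gauss} and \eqref{e:res}, for any smooth $h$ with polynomially bounded gradient,
\begin{equation}\label{e:cond}
|\cov_Q(F,h)|\le\frac1{2N}\sum_x\psi_x\|\nabla_xh\|_Q,
\qquad
\sum_xw_x^2\psi_x^2\le\frac1{m_\lambda^2}\|W\nabla_\Phi F\|_Q^2 .
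\end{equation}
Taking $h=H$ and using Cauchy--Schwarz, we bound the first term of \eqref{e:total}:
\begin{equation}\label{e:first}
|\E_\nu\cov_Q(F,H)|\le\frac1{2Nm_\lambda}\|W\nabla F\|_{\mu_\Lambda}\|W^{-1}\nabla H\|_{\mu_\Lambda}.
\end{equation}

\medskip
{\bf Step 3. The gradient of $\bar F$.}
Let $e=(x,y)$, let $X\in\mfg$ with $|X|=1$, and let $\partial$ be the derivative in $Q_e$ along $XQ_e$. Differentiating the conditional density gives
\[
\partial\bar F=\E_Q(\partial F)+\cov_Q(F,h),\qquad h=2N\kappa\,\Phi_x^tXQ_e\Phi_y .
\]
The function $h$ depends on $\Phi$ only through $\Phi_x$ and $\Phi_y$. By \eqref{e:mom}, both $\|\nabla_xh\|_Q$ and $\|\nabla_yh\|_Q$ are at most $2N\kappa/\sqrt{2m}$. So \eqref{e:cond} yields
\[
|\nabla_e\bar F|\le\|\nabla_eF\|_Q+\frac\kappa{\sqrt{2m}}(\psi_x+\psi_y).
\]
Each vertex lies in $2d$ edges, so $\sum_ew_e^2(\psi_x+\psi_y)^2\le4d\lambda^2\sum_xw_x^2\psi_x^2$. By the second bound in \eqref{e:cond} and Cauchy--Schwarz,
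\begin{equation}\label{e:grad}
|W\nabla\bar F|^2\le(1+b_\lambda)\|W\nabla F\|_Q^2,\qquad b_\lambda:=\frac{2d\kappa^2\lambda^2}{m\,m_\lambda^2}.
\end{equation}
We used only \eqref{e:slow}, so \eqref{e:grad} also holds with $(H,W^{-1})$ in place of $(F,W)$.

We now apply Lemma~\ref{lem:key} and \eqref{e:grad} to the second term of \eqref{e:total}, and add \eqref{e:first}:
\begin{equation}\label{e:RN}
|\cov_{\mu_\Lambda}(F,H)|\le\Big(\frac1{2Nm_\lambda}+\frac{1+b_\lambda}{K_\lambda}\Big)\|W\nabla F\|_{\mu_\Lambda}\|W^{-1}\nabla H\|_{\mu_\Lambda}.
\end{equation}
By \eqref{e:supp}, this proves \eqref{e:main} for $\mu_\Lambda$ with $c=\log\lambda$.

\subsection{Mass gap for $M\in\{\Sph,G\}$}\label{sec:cpt}

Fix a unit vector $\phi$ if $M=\Sph$, and let $\phi=I_N$ if $M=G$. Define $\pi:G^E\times G^\Lambda\to G^E\times M^\Lambda$ by $\pi(U,g)=(Q,\Phi)$, where
\[
Q_e=g_xU_eg_y^{-1}\quad\text{for }e=(x,y),\qquad\Phi_x=g_x\phi .
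\]
Let $(U,g)$ be Haar distributed. Then $Q$ is Haar distributed given $g$, and the $\Phi_x$ are independent and uniform. So $\pi$ maps Haar measure to the reference measure, and $\mu_\Lambda$ is the image under $\pi$ of $\nu\propto\exp(\cS_\YMH\circ\pi)$. By gauge invariance,
\[
\cS_\YMH\circ\pi=\text{const}+N\beta\sum_p\Tr U_p+2N\kappa\sum_e\Tr(\phi\phi^tU_e).
\]
This is a sum over paths as in Lemma~\ref{lem:key}, with
\[
K_\lambda=\frac{N-2}4-8(d-1)N|\beta|\lambda^4-2N|\kappa|\lambda .
\]
As $\lambda\downarrow1$ this tends to $K>0$, so we can again fix $\lambda>1$ with $K_\lambda>0$.

Let $f=F\circ\pi$ and $h=H\circ\pi$. They involve only vertices of $\Lambda_F$ and $\Lambda_H$ respectively, and edges between such vertices. Thus \eqref{e:supp} holds for $f,h$. By the chain rule, with derivatives of $F$ evaluated at $\pi(U,g)$,
\[
|\nabla_ef|=|\nabla_eF|,\qquad|\nabla_xf|\le|\nabla_xF|+\sum_{e\ni x}|\nabla_eF| .
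\]
Hence $|\nabla f|^2\le(4d+3)|\nabla F|^2$, and likewise for $h$. Lemma~\ref{lem:key} gives \eqref{e:main} for $\mu_\Lambda$, with $c=\log\lambda$ and $C=(4d+3)/K_\lambda$.

Taking $W=I$ in \eqref{e:curv} verifies the Bakry--\'Emery criterion for $\nu$. Therefore
\[
\ent_{\mu_\Lambda}(F^2)=\ent_\nu(f^2)\le2K_\lambda^{-1}\|\nabla f\|_\nu^2\le2C\|\nabla F\|_{\mu_\Lambda}^2 .
\]

\subsection{General observables and infinite volume}\label{sec:limit}

Suppose first that $F,H$ have compact support in the variables on which they depend. Then every integrand in the inequalities just proved is a bounded continuous cylinder function. For large $L$, the distance $d(\Lambda_F,\Lambda_H)$ is the same on $\Lambda$ as on $\Z^d$. The constants do not depend on $L$, so the inequalities pass to every infinite volume limit.

When $M=\R^N$ we remove the support assumption, in finite or infinite volume, as follows. Take $\chi\in C_c^\infty(\R^N)$ equal to $1$ near the origin, and put $F_R=F\prod_{x\in\Lambda_F}\chi(\Phi_x/R)$. Then $\Lambda_{F_R}\subset\Lambda_F$. By dominated convergence, $F_R\to F$ and $\nabla F_R\to\nabla F$ in $L^2(\mu)$ as $R\to\infty$. The same applies to $H$, and Theorem~\ref{th:main} is proved. \qed

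\begin{remark}
Letting $\lambda\downarrow1$ in \eqref{e:RN} gives an explicit Poincar\'e constant for $M=\R^N$, namely $\frac1{2Nm}+\frac1K\big(1+\frac{2d\kappa^2}{m^3}\big)$.
\end{remark}

\section{Exponential ergodicity}\label{sec:erg}

Write $X=(Q,\Phi)$ and let $i$ run over edges and vertices. The Langevin dynamics, on $\Lambda$ or on $\Z^d$, is
\begin{equation}\label{e:SDE}
\dif X_i=\nabla_i\cS_\YMH(X)\,\dif t+\sqrt2\,\dif\mathfrak B_i ,
\end{equation}
where the last term is Brownian noise on the $i$th factor. We realize this term as $\sqrt2\,\dif B_i$ on $\R^N$, and as the Stratonovich products $\sqrt2\,\dif B_i\circ X_i$ on $G$ and $2\,\dif B_i\circ X_i$ on $\Sph$. The $B_i$ are independent standard Brownian motions, in $\R^N$ in the first case and in $\mfg$ in the other two.

On $\Lambda$ there is no explosion, because the only unbounded variables solve an equation with linear drift. The process is reversible for $\mu_\Lambda$, with Dirichlet form $\|\nabla F\|_{\mu_\Lambda}^2$, and we denote its semigroup by $P_t^\Lambda$. On $\Z^d$ we call a solution \emph{tempered} if almost surely $\sup_{t\le T}|\Phi_x(t)|=O(|x|^{1/4})$ as $|x|\to\infty$, for every $T$. This is automatic for compact $M$.

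\begin{proof}[Proof of Corollary~\ref{cor:erg}]
The arguments are standard, and we include them for completeness.

\medskip
{\bf Step 1. Uniqueness of the dynamics.}
Let $X,X'$ be tempered solutions with the same initial data and noise. Let $\delta_n(t)$ be the maximum of $|X_i(t)-X_i'(t)|$ over the edges and vertices in $[-n,n]^d$. The noise acts by Euclidean isometries, so it cancels in $\dif|X_i-X_i'|^2$. The drift is a polynomial in neighboring variables, of degree at most two in the unbounded ones. Hence there is a finite random $R$ such that, for $t\le T$ and $n\ge1$,
\[
\delta_n(t)\le R\sqrt n,\qquad\delta_n(t)\le R\sqrt n\int_0^t\delta_{n+1}(s)\,\dif s .
\]
Iterating $k$ times gives $\delta_n(t)\le(R\sqrt{n+k})^{k+1}T^k/k!$, which tends to $0$ as $k\to\infty$. This proves pathwise uniqueness, and uniqueness in law follows by the Yamada--Watanabe theorem \cite{Kur07}.

For compact $M$ the constant $R$ is deterministic. The same iteration compares solutions on two large tori that share their data and noise on a large box. It shows that they converge to the solution on $\Z^d$, and that $P_t^\Lambda F\to P_tF$ uniformly for every observable $F$.

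\medskip
{\bf Step 2. Ergodicity in $L^2$.}
Let $X^\Lambda$ be the stationary solution on $\Lambda$. The Poincar\'e inequality and the spectral theorem give
\begin{equation}\label{e:time}
\big|\cov\big(F(X^\Lambda(t)),H(X^\Lambda(0))\big)\big|\le e^{-t/C}\|F\|_{\mu_\Lambda}\|H\|_{\mu_\Lambda}.
\end{equation}
Every moment of $\Phi_x$, and hence of the drift, is bounded uniformly in $x$ and $\Lambda$. For $M=\R^N$ this follows from \eqref{e:mom} and conditional Gaussianity. Thus $\E|X_i^\Lambda(t)-X_i^\Lambda(s)|^r\le C_{r,T}|t-s|^{r/2}$ for $r\ge2$ and $s,t\le T$. By Kolmogorov's criterion, the periodic extensions of $X^\Lambda$ are tight in the product of the path spaces, and $\E\sup_{t\le T}|\Phi_x^\Lambda(t)|^r$ is bounded uniformly in $x$ and $\Lambda$.

Take a limit $X$, jointly with the noise, along a subsequence of the lattices that define $\mu$. The coefficients of \eqref{e:SDE} are local and continuous, so $X$ is a stationary solution on $\Z^d$ with marginal $\mu$. It is tempered, by the Borel--Cantelli lemma with $r>4d$. By Step~1 it is the dynamics started from $\mu$, and $P_tF(X(0))=\E[F(X(t))\mid X(0)]$. (The moment bound also places $X$ in the weighted $\ell^p$ spaces used in \cite{SZZ24}, so it is the process studied there.) The bound \eqref{e:time} passes to the limit for bounded continuous cylinder functions $F,H$. These are dense in $L^2(\mu)$, which proves (1).

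\medskip
{\bf Step 3. Uniform ergodicity for compact $M$.}
We use a contraction argument of Dobrushin type. Let $u=P_t^\Lambda F$ and $\gamma_i(t)=\max|\nabla_iu|$, a locally Lipschitz function of $t$. Apply \eqref{e:bochner} with $S=\cS_\YMH$ and with $W$ the projection on the factor $i$. At a maximum point of $|\nabla_iu|$ the left-hand side is nonpositive, so for almost every $t$,
\[
\gamma_i'\le-\rho_i\gamma_i+\sum_j\|\Hess_{ij}\cS_\YMH\|_\infty\,\gamma_j .
\]
Here $\rho_i=\frac14(N-2)$ for edges, $\rho_i=\rho$ for vertices, and $\Hess_{ij}$ is the $(i,j)$ block, measured in operator norm. Every block of the Hessian of $\Tr Q_p$ or of $\Tr(\Phi_x^tQ_e\Phi_y)$ has norm at most $1$. This follows as in \eqref{e:hess}, using also that a unit speed geodesic of the sphere has acceleration $-\Phi_x$.

Put $a=\sum_e\gamma_e$ and $b=\sum_x\gamma_x$. Summing over edges and over vertices gives
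\[
a'\le-K_\YM\,a+2N|\kappa|(a+2db),\qquad b'\le-\rho\,b+4N|\kappa|(a+2db).
\]
Let $z=a/K_\YM+2db/\rho$. With $\theta<1$ as in \eqref{e:old2}, and since $K_\YM\le\rho$,
\[
z'\le-(1-\theta)(a+2db)\le-(1-\theta)K_\YM\,z .
\]
The oscillation of $u$ is at most a constant times $a+b$, because the factors have finite diameter. The mean of $u$ is $\mu_\Lambda(F)$. Hence
\[
\|P_t^\Lambda F-\mu_\Lambda(F)\|_\infty\le C'e^{-(1-\theta)K_\YM t}\sum_i\|\nabla_iF\|_\infty ,
\]
with $C'$ independent of $\Lambda$. By Step~1 we may let $L\to\infty$, which gives the bound in (2). Integrating that bound against any invariant probability measure and letting $t\to\infty$ shows that this measure equals $\mu$.
\end{proof}

\begin{thebibliography}{GOVW09}

\bibitem[AA]{AA} A.~Val. Antoniouk and A.~Vict. Antoniouk. Decay of correlations and uniqueness of Gibbs lattice systems with non-quadratic interaction. arXiv:2108.11728.

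\bibitem[AGZ10]{AGZ10} G.~W. Anderson, A.~Guionnet and O.~Zeitouni. \emph{An introduction to random matrices}. Cambridge University Press, 2010.

\bibitem[BFS79]{BFS79} D.~Brydges, J.~Fr\"ohlich and E.~Seiler. On the construction of quantized gauge fields. I. General results. \emph{Ann. Physics} 121 (1979), 227--284.

\bibitem[BGH01]{BGH01} S.~G. Bobkov, F.~G\"otze and C.~Houdr\'e. On Gaussian and Bernoulli covariance representations. \emph{Bernoulli} 7 (2001), 439--451.

\bibitem[BGL14]{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem[CC22]{CC22} A.~Chandra and I.~Chevyrev. Gauge field marginal of an Abelian Higgs model. arXiv:2207.05443.

\bibitem[CT73]{CT73} J.-M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34 (1973), 251--270.

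\bibitem[CY25]{CY25} S.~Chatterjee and O.~Yakir. Correlation decay for $U(1)$ lattice Higgs theory: the case of small mass. arXiv:2509.19176.

\bibitem[GOVW09]{GOVW09} N.~Grunewald, F.~Otto, C.~Villani and M.~G. Westdickenberg. A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 302--351.

\bibitem[Hel99]{Hel99} B.~Helffer. Remarks on decay of correlations and Witten Laplacians. II. Analysis of the dependence on the interaction. \emph{Rev. Math. Phys.} 11 (1999), 321--336.

\bibitem[HS94]{HS94} B.~Helffer and J.~Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74 (1994), 349--409.

\bibitem[Kur07]{Kur07} T.~G. Kurtz. The Yamada--Watanabe--Engelbert theorem for general stochastic equations and inequalities. \emph{Electron. J. Probab.} 12 (2007), 951--965.

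\bibitem[Led01]{Led01} M.~Ledoux. Logarithmic Sobolev inequalities for unbounded spin systems revisited. In \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755, Springer, 2001, 167--194.

\bibitem[Men14]{Men14} G.~Menz. A Brascamp--Lieb type covariance estimate. arXiv:1402.5160.

\bibitem[OS78]{OS78} K.~Osterwalder and E.~Seiler. Gauge field theories on a lattice. \emph{Ann. Physics} 110 (1978), 440--471.

\bibitem[Pet16]{Pet16} P.~Petersen. \emph{Riemannian geometry}, third edition. Springer, 2016.

\bibitem[PS26]{PS26} J.~Piazza and H.~Shen. Log-Sobolev inequality for 2D $\mathrm{SU}(N)$ lattice gauge theory at all couplings. arXiv:2610.35286.

\bibitem[Sei82]{Sei82} E.~Seiler. \emph{Gauge theories as a problem of constructive quantum field theory and statistical mechanics}. Lecture Notes in Physics 159, Springer, 1982.

\bibitem[She26]{She26} H.~Shen. Anisotropic lattice Yang--Mills: mass gap at semi-strong couplings. arXiv:2611.39042.

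\bibitem[SZZ23]{SZZ23} H.~Shen, R.~Zhu and X.~Zhu. A stochastic analysis approach to lattice Yang--Mills at strong coupling. \emph{Comm. Math. Phys.} 400 (2023), 805--851.

\bibitem[SZZ24]{SZZ24} H.~Shen, R.~Zhu and X.~Zhu. Langevin dynamics of lattice Yang--Mills--Higgs and applications. arXiv:2401.13299.

\end{thebibliography}

\end{document}
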